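\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ss}{\mathrm{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Measure preservation for the multi-dimensional rubber Routh sphere and other convex bodies rolling on a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
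\maketitle

\begin{abstract}
We consider a convex body in $\R^n$, $n\geq 3$, rolling without slipping or spinning on a fixed hypersurface. On a hyperplane, the Routh sphere is known to have an invariant measure and to be Hamiltonisable. We show that it also has an invariant measure whenever its centre moves on a hypersurface with a specific constant mean curvature, and that certain ellipsoids have one on every hypersurface. We then prove that, for analytic bodies and analytic hypersurfaces other than hyperplanes and spheres, the only further case is a holonomic one in dimension~$3$. The proof rests on a general obstruction to measure preservation, expressed in terms of the complex poles of the divergence.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Nonholonomic systems need not preserve a smooth measure. When they do, attractors are ruled out, and the measure is usually the first step towards Hamiltonisation or integration. Rolling bodies are the classical source of examples. Here we treat \defn{rubber rolling}, in which both slipping and spinning at the contact point are forbidden.

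Garc\'ia-Naranjo~\cite{LGN19} proved that the $n$-dimensional rubber Routh sphere on a hyperplane is a $\phi$-simple Chaplygin system, and deduced that it has an invariant measure and is Hamiltonisable. His argument uses the symmetry of the hyperplane. The purpose of this paper is to determine what happens to the measure when the hyperplane is replaced by an arbitrary hypersurface, and the Routh sphere by an arbitrary convex body.

\subsection*{Rubber rolling on a hypersurface}

Let the body have mass $m$ and mass tensor $\J$, and let it roll on a connected hypersurface $\Sigma\subset\R^n$ with principal curvatures $k_1,\dots,k_{n-1}$. The sign is chosen so that $k_i>0$ for rolling on the outside of a sphere. We assume throughout that the principal curvatures $a_i$ of the body are positive, and that the contact is non-degenerate: $a_i+k_j>0$ at all pairs of points.

Two classes of bodies are distinguished. A \defn{Routh sphere} is a ball of radius $b$ with $\J=\operatorname{diag}(J_1,\dots,J_1,J_n)$, whose centre of mass lies on the symmetry axis, at a distance $\ell\geq0$ from the geometric centre. The geometric centre moves on the hypersurface parallel to $\Sigma$ at distance $b$, whose principal curvatures add up to
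\begin{equation}\label{eq:eta}
\eta:=\sum_{i=1}^{n-1}\frac{k_i}{1+bk_i}.
\end{equation}
A \defn{confocal ellipsoid} is an ellipsoid $\{x:(\E^{-1}x,x)\leq 1\}$, centred at its centre of mass, such that $\J+m\E$ is a multiple of the identity. Our main result is the following.

\begin{theorem}\label{T:main}
Let $n\geq3$. Suppose that $\Sigma$ and the boundary of the body are real analytic, and that $\Sigma$ is not contained in a hyperplane or a sphere. The equations of rubber rolling, in the absence of potential forces, have an invariant measure with smooth positive density if and only if one of the following holds:
\begin{enumerate}
\item the body is a confocal ellipsoid;
\item the body is a Routh sphere of radius $b$, and $\eta\equiv 1/b$;
\item $n=3$, the body is a ball of radius $b$ with any mass distribution, and $k_1k_2\equiv 1/b^2$.
\end{enumerate}
In each case there is an explicit measure which is invariant for every potential.
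\end{theorem}

The measures are given in Proposition~\ref{P:suff}, which does not require analyticity. Case~(ii) extends the measure of~\cite{LGN19} to an infinite-dimensional family of supports that in general have no symmetry. Case~(iii) is the well-known situation in which the constraints are holonomic~\cite{BryantHsu}. For $n=3$ it contains case~(ii), but for $n\geq4$ the constraints in case~(ii) are not holonomic.

On hyperplanes and spheres we do not classify general bodies. We do show that the Routh sphere is $\phi$-simple on every sphere (Proposition~\ref{P:sphere}). For the Routh sphere itself, this settles the question of measure preservation on all analytic hypersurfaces (Corollary~\ref{C:Routh}).

\subsection*{Earlier work}

For $n=3$, rubber rolling on a plane or a sphere was studied by Koiller and Ehlers~\cite{KE}, and by Borisov, Mamaev and Bizyaev~\cite{BM08,BMB13}. The latter works list many cases with an invariant measure. These include bodies of revolution and ellipsoids with a special mass distribution, and the three-dimensional prototype of case~(i) should be credited to them. Bolsinov, Borisov and Mamaev~\cite{BBM} showed that an unbalanced ball on a plane may have no invariant measure. The kinematics on general surfaces is discussed in~\cite{BMT}.

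In higher dimensions, Jovanovi\'c~\cite{Jov18} found the invariant measure of a balanced rubber ball on a sphere; see~\cite{GJ,DGJ} for Hamiltonisation, integrability and gyroscopic terms. A body with a flat face on a sphere is treated in~\cite{LGN18}. In all of these multi-dimensional works the support is a hyperplane or a sphere, and the system is of Chaplygin type.

Our starting point is the criterion of Fedorov, Garc\'ia-Naranjo and Marrero~\cite{FGNM}. They used it to prove non-existence of a measure in several problems where spinning is allowed, among them an inhomogeneous ball on a circular cylinder. We are not aware of an earlier occurrence of case~(ii) for $n\geq4$, of case~(i) on general hypersurfaces, or of the necessity part of Theorem~\ref{T:main} in any dimension.

\subsection*{Structure of the paper}

Section~\ref{S:prelim} recalls the criterion for measure preservation. Section~\ref{S:poles} derives from it a general obstruction, Theorem~\ref{T:poles}. In Section~\ref{S:rolling} we compute the divergence for rubber rolling and prove the positive results. Section~\ref{S:nec} proves necessity, first for balls and then for all other bodies. Three technical lemmas are proved in Appendix~\ref{app}.

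\section{Preliminaries: invariant measures of nonholonomic systems}\label{S:prelim}

Consider a nonholonomic system on a manifold $Q$, with constraint distribution $D$ of rank $r$, a kinetic energy metric and a potential $U$. Let $\mathcal P:TQ\to D$ be the orthogonal projection. For a local frame $e_1,\dots,e_r$ of $D$, write $\mathcal P[e_a,e_b]=\sum_cC_{ab}^ce_c$. Let $p_a$ be the associated momenta and $\mathcal H$ the energy. The equations of motion on $D$ are (see~\cite{FGNM})
\[
\dot q=\sum_a\frac{\partial\mathcal H}{\partial p_a}e_a,\qquad
\dot p_a=-e_a[\mathcal H]-\sum_{b,c}C_{ab}^cp_c\frac{\partial\mathcal H}{\partial p_b}.
\]
Let $\mathrm{vol}$ be a volume on $Q$, and let $\mu_0$ be a measure on $D$ which is locally $\mathrm{vol}\,dp_1\cdots dp_r$ for suitable frames. The divergence of these equations with respect to $\mu_0$ is $\Theta(\dot q)$, where $\Theta$ is the section of $D^*$ given by
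\begin{equation}\label{eq:Theta-general}
\Theta(e_a)=\dv_{\mathrm{vol}}e_a+\sum_bC_{ab}^b.
\end{equation}
It does not depend on $U$. We call $\Theta$ \defn{exact on $D$} if $\Theta=-d\sigma|_D$ for some $\sigma\in C^\infty(Q)$.

\begin{proposition}[\cite{FGNM}]\label{P:criterion}
If $\Theta=-d\sigma|_D$, then $e^\sigma\mu_0$ is invariant for every $U$. Conversely, if the system with $U=0$ has an invariant measure with smooth positive density, then $\Theta$ is exact on $D$.
\end{proposition}

The first statement is Liouville's equation. For the second, write Liouville's equation for $e^{\tilde\sigma}\mu_0$ at the velocity $tv$, divide by $t$ and let $t\to0$. This gives $\Theta=-d\sigma|_D$, where $\sigma$ is the restriction of $\tilde\sigma$ to the zero section.

\section{An obstruction to measure preservation}\label{S:poles}

It is classical that the leading polar part of a closed meromorphic $1$-form along a hypersurface is conormal, and that the residue at a simple pole is constant. We need a version of this for forms that are defined only on a distribution.

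Suppose that the system is analytic. Let $M$ be a connected complex manifold, with a global holomorphic frame, that is a complexification of a non-empty open set $Q_0\subset Q$. In particular, a meromorphic function on $M$ that vanishes on an open subset of $Q_0$ is zero. Assume that a frame $e_a$ of $D|_{Q_0}$ extends holomorphically to $M$, and that the functions $\theta_a=\Theta(e_a)$ extend meromorphically.

\begin{theorem}\label{T:poles}
Suppose that $\Theta$ is exact on $D$. Let $z$ be holomorphic on an open subset of $M$, with $Z=\{z=0\}$ connected and $dz\neq0$ on $Z$. Suppose that the functions $z^N\theta_a$ are holomorphic on this subset, for some $N\geq1$.
\begin{enumerate}
\item At every point of $Z$, the covectors $z^N\Theta$ and $dz|_D$ are linearly dependent.
\item If $N=1$, if $dz|_D$ is not identically zero on $Z$, and if $D$ is bracket generating at some point of $Q_0$, then $z\Theta=\lambda\,dz|_D$ on $Z$ for a constant $\lambda\in\C$.
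\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $e_1[z]\not\equiv0$ on $Z$, and it suffices to argue near one point of $Z$. Let $\mathbb F$ be the field of meromorphic germs at that point, and $\mathcal O\subset\mathbb F$ the discrete valuation ring of germs with no pole along $Z$. Let $\mathcal D$ be the $\mathbb F$-span of the $e_a$ and their iterated brackets.

For an iterated bracket $V$, the function $-V[\sigma]$ on $Q_0$ has a meromorphic extension $\vartheta(V)$ to $M$. It is obtained recursively from $\vartheta(e_a)=\theta_a$ and
\begin{equation}\label{eq:closed}
\vartheta([V,V'])=V[\vartheta(V')]-V'[\vartheta(V)].
\end{equation}
A linear relation among iterated brackets, with coefficients meromorphic on $M$, is also satisfied by the functions $\vartheta(V)$, because this is so on $Q_0$. By Cramer's rule, such relations generate all relations over $\mathbb F$. Hence $\vartheta$ extends to an $\mathbb F$-linear map $\mathcal D\to\mathbb F$. By the Leibniz rule, \eqref{eq:closed} holds for all $V,V'\in\mathcal D$.

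Let $\mathcal D_1$ consist of the $V\in\mathcal D$ that have coefficients in $\mathcal O$ and satisfy $V[z]=0$. This $\mathcal O$-module is finitely generated, so the order of the pole of $\vartheta(V)$ along $Z$ has a maximum $N'\geq0$ on $\mathcal D_1$. Put $V_0=e_1/e_1[z]$. Then $V_0[z]=1$, and $\vartheta(V_0)$ has a pole of order at most $N$. For $V\in\mathcal D_1$ we have $[V_0,V]\in\mathcal D_1$ and
\begin{equation}\label{eq:key}
V_0[\vartheta(V)]=\vartheta([V_0,V])+V[\vartheta(V_0)].
\end{equation}
Suppose that $N'\geq N$, and let $V$ attain the maximum. Then the left side has a pole of order $N'+1$, and the right side one of order at most $N'$. Therefore $N'<N$. Taking $V=e_a-e_a[z]V_0$, we find
\[
z^N\theta_a=\lambda\, e_a[z]\quad\text{on }Z,\qquad\text{where}\quad \lambda=\big(z^N\vartheta(V_0)\big)\big|_Z.
\]
This proves (i).

If $N=1$, then $N'=0$, and \eqref{eq:key} shows that $V[z\vartheta(V_0)]=zV[\vartheta(V_0)]$ vanishes on $Z$ for all $V\in\mathcal D_1$. Under the hypothesis of (ii), $\mathcal D_1$ contains every holomorphic vector field tangent to the level sets of $z$. So $\lambda$ is constant.
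\end{proof}

\section{Rubber rolling on a hypersurface}\label{S:rolling}

From now on $r=n-1$. We write $(\cdot,\cdot)$ for the Euclidean product and its complex bilinear extension, and $u\wedge u'=uu'^t-u'u^t$. Scalars are identified with multiples of the identity.

\subsection{Kinematics and kinetic energy}

The configuration space is $Q=\SO(n)\times\Sigma$. Its points $(R,y)$ give the attitude of the body and the contact point. Let $\nu$ be the unit normal of $\Sigma$ that points towards the body, and put
\[
\gamma=R^{-1}\nu(y),\qquad \Omega=R^{-1}\dot R,\qquad P=1-\gamma\gamma^t.
\]
The body frame has its origin at the centre of mass. Let $\rho(\gamma)$ be the vector from the boundary point with inward normal $\gamma$ to the centre of mass, and let $h=(\rho,\gamma)$. If $h$ is extended homogeneously of degree one, then $\rho$ is its gradient. Thus $W=d\rho$ is a symmetric positive definite operator on $\gamma^\perp=T_\gamma\Ss^{r}$. Its covariant derivative $\nabla W$ on $\Ss^r$ is the restriction of the third derivative of $h$, and so is totally symmetric.

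The shape operator of the body is $K=W^{-1}$, and that of $\Sigma$ is $\mathcal B=d\nu$. On $\gamma^\perp$ we define
\[
B=R^{-1}\mathcal BR,\qquad H=K+B,\qquad A=KH^{-1}=(1+BW)^{-1}.
\]
By assumption, $H$ is positive definite.

The centre of mass is at $x=y+R\rho$. Hence $\dot x=R(\varpi+\Omega\rho)$, where $\varpi=R^{-1}\dot y+\dot\rho\in\gamma^\perp$ is the slip velocity. The distribution $D$ is defined by
\[
\varpi=0,\qquad P\Omega P=0.
\]
Put $X=\dot\rho$. Differentiating $R\gamma=\nu$, we see that on $D$
\begin{equation}\label{eq:kin}
\dot y=-RX,\qquad\dot\gamma=KX=AY,\qquad\Omega=\gamma\wedge Y,\qquad Y=HX.
\end{equation}
Either $X$ or $Y$ may be used as a fibre coordinate on $D$. Since $\Omega$ maps $\gamma^\perp$ into $\R\gamma$, along a rolling motion $R$ takes parallel vector fields along $\gamma(t)$ to parallel vector fields along $y(t)$.

A \defn{spin} is a tangent vector with $\dot y=0$ and $\Omega=\Xi$, where $\Xi\gamma=0$. Spins have $\dot\gamma=0$, and $\ker\varpi$ is the direct sum of $D$ and the spins.

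As in~\cite{LGN19}, the kinetic energy is $\frac12(\J\Omega+\Omega\J,\Omega)_\kappa+\frac m2\|\dot x\|^2$, where $(\xi,\xi')_\kappa=-\frac12\tr(\xi\xi')$ and $\J$ is symmetric and positive definite. On $\ker\varpi$ it equals $\frac12(\M\Omega+\Omega\M,\Omega)_\kappa$, with $\M=\J+m\rho\rho^t$. We define
\begin{equation}\label{eq:defs}
f=(\J\gamma,\gamma)+mh^2,\qquad\alpha=P\M\gamma=\tfrac12\operatorname{grad}f,\qquad G=f+P\M P,\qquad\Gamma=G^{-1},
\end{equation}
where $G$ acts on $\gamma^\perp$. On $D$ the kinetic energy is $\frac12(GY,Y)$. Note that $\alpha\equiv0$ exactly when $mh^2=\mathrm{const}-(\J\gamma,\gamma)$, that is, when the body is a confocal ellipsoid.

\subsection{The divergence}

Let $dR$ be the Haar measure, $dy$ the area of $\Sigma$, and $\mathrm{vol}=\det W\,dR\,dy$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{L:kin}
\begin{enumerate}
\item The bracket of two sections $e,e'$ of $D$ is the sum of a section of $D$ and the spin
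\[
\Xi=KX\wedge KX'-BX\wedge BX'=\dot\gamma\wedge Y'+Y\wedge(A-1)Y'.
\]
If $\wedge^2K-\wedge^2B$ is invertible at a point, then $D$ is bracket generating there.
\item The orthogonal projection onto $D$ of a spin $\Xi$ has $Y=-\Gamma\Xi\alpha$.
\item If $\tau_a$ is a local orthonormal frame on $\Sigma$, and $e_a\in D$ is defined by $\dot y=\tau_a$, then $\dv_{\mathrm{vol}}e_a=\dv\tau_a$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{P:Theta}
With respect to the measure $\mu_0=\det(1+BW)\det G\;dR\,dy\,dY$, the divergence of the equations of rubber rolling is
\begin{equation}\label{eq:Theta}
\Theta=(\alpha,\dot\gamma)\tr\Gamma-(\alpha,\Gamma\dot\gamma)+(\alpha,Y)\tr\big(\Gamma(A-1)\big)-\big(\alpha,(A-1)\Gamma Y\big).
\end{equation}
\end{proposition}

\begin{proof}
Use the frame of Lemma~\ref{L:kin}(iii). The vectors $X_a=-R^{-1}\tau_a$ are orthonormal and $p_a=(GY,HX_a)$, so $\mathrm{vol}\,dp_1\cdots dp_r=\mu_0$.

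The $D$-component of $[e_a,e_b]$ in Lemma~\ref{L:kin}(i) projects to $[\tau_a,\tau_b]$. Its contribution to \eqref{eq:Theta-general} is $\sum_b([\tau_a,\tau_b],\tau_b)=-\dv\tau_a$, which cancels $\dv_{\mathrm{vol}}e_a$. What remains is the trace of
\[
Y'\mapsto-\Gamma\big(\dot\gamma\wedge Y'+Y\wedge(A-1)Y'\big)\alpha,
\]
and this is \eqref{eq:Theta}.
\end{proof}

\subsection{Cases with an invariant measure}

For a Routh sphere with axis $E_n$ we have $\rho=b\gamma+\ell E_n$ and $W=b$. Put $\zeta=PE_n$ and
\[
F=2J_1+(J_n-J_1)\gamma_n^2+m(b+\ell\gamma_n)^2.
\]
Then $G=F+(J_n-J_1+m\ell^2)\zeta\zeta^t$, and $\alpha=\frac12\operatorname{grad}F$ is parallel to $\zeta$. So $\Gamma$ differs from $1/F$ by a multiple of $\zeta\zeta^t$, and this multiple contributes nothing to \eqref{eq:Theta}. Since $\tr A=n-1-b\eta$, we obtain
\begin{equation}\label{eq:ThetaRouth}
\Theta=\frac{(n-3)(\alpha,\dot\gamma)+(1-b\eta)(\alpha,Y)}{F}.
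\end{equation}

\begin{proposition}\label{P:suff}
In cases (i) and (iii) of Theorem~\ref{T:main}, the measure $\mu_0$ is invariant for every potential. In case (ii), the same is true of
\[
\big(2J_1+(J_n-J_1)\gamma_n^2+m(b+\ell\gamma_n)^2\big)^{\frac{3-n}2}\,\mu_0.
\]
\end{proposition}

\begin{proof}
In case (i) we have $\alpha=0$, so $\Theta=0$. In case (iii) the spin in Lemma~\ref{L:kin}(i) is $(b^{-2}-k_1k_2)X\wedge X'=0$, so again $\Theta=0$. In case (ii), \eqref{eq:ThetaRouth} reads $\Theta=\frac{n-3}2\,d\ln F$. Now apply Proposition~\ref{P:criterion}.
\end{proof}

\begin{remark}
The supports in case (ii) are the inner parallels, at distance $b$, of hypersurfaces whose principal curvatures are less than $1/b$ and add up to $1/b$. Local examples depend on arbitrary analytic Cauchy data close to those of a sphere of radius $(n-1)b$. Complete examples are the cylinders $\Ss^j\times\R^{n-1-j}$ of radius $(j-1)b$, for $2\leq j\leq n-2$. For $n=3$, the condition $\eta=1/b$ is equivalent to $k_1k_2=1/b^2$, which is Bonnet's theorem on parallel surfaces.
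\end{remark}

Now let $\Sigma$ be a sphere or a hyperplane, with $\mathcal B=k$, and let $U=0$. The system is then a Chaplygin system with shape space $\Ss^r$ and projection $(R,y)\mapsto\gamma$; see~\cite{Jov18,LGN19}. Its gyroscopic tensor $\mathcal T(V,V')$ is obtained by applying $\mathcal P$ to the bracket of the horizontal lifts of $V$ and $V'$, projecting to $\Ss^r$, and subtracting $[V,V']$. The system is \defn{$\phi$-simple} if $\mathcal T(V,V')=V'[\phi]V-V[\phi]V'$. In that case the reduced equations become Hamiltonian after the time change $dt=e^{-\phi}d\tau$~\cite{GNM}.

\begin{proposition}\label{P:sphere}
If $\mathcal B=k$, the Routh sphere is $\phi$-simple with $\phi=-\frac{1-bk}2\ln F$. The measure $e^{(n-2)\phi}\mu_0$ is invariant, and the functions $F^{(1+bk)/2}\,\Omega_{ij}$, $1\leq i,j\leq n-1$, are first integrals.
\end{proposition}

\begin{proof}
Here $Y=(1+bk)\dot\gamma$, and the spin in Lemma~\ref{L:kin}(i) is $\Xi=(1-b^2k^2)V\wedge V'$. The vector $\Xi\alpha$ is orthogonal to $\zeta$, so $\Gamma\Xi\alpha=\Xi\alpha/F$. By Lemma~\ref{L:kin}(ii),
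\[
\mathcal T(V,V')=-\frac{\Gamma\Xi\alpha}{1+bk}=-\frac{1-bk}{F}\big((\alpha,V')V-(\alpha,V)V'\big),
\]
which is the first claim. Equation \eqref{eq:ThetaRouth} becomes $\Theta=-(n-2)\,d\phi$, which gives the measure. Finally, the Noether theorem~\cite[Theorem 3.1]{LGN19} says that $e^\phi$ times the momentum of a symmetry of $\phi$ and of the reduced Lagrangian is conserved. For the rotation in the plane of $E_i$ and $E_j$, this momentum is a constant multiple of $F\Omega_{ij}$.
\end{proof}

For $k=0$ this is the result of~\cite{LGN19}, and for $n=3$ we refer to~\cite{BM08,BMB13}. Together with Theorem~\ref{T:main}, it gives the following.

\begin{corollary}\label{C:Routh}
Consider a Routh sphere with $\ell\neq0$ or $J_1\neq J_n$, rolling on a connected analytic hypersurface $\Sigma$ with $U=0$. A smooth invariant measure exists if and only if $\Sigma$ is contained in a hyperplane or a sphere, or $\eta\equiv1/b$.
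\end{corollary}

\section{Necessity of the conditions}\label{S:nec}

Throughout this section the hypotheses of Theorem~\ref{T:main} hold, $\Theta$ is exact on $D$, and $\alpha\not\equiv0$. By Proposition~\ref{P:criterion}, it remains to show that we are in case (ii) or (iii). Note that the non-umbilic points of $\Sigma$ are dense, by analyticity.

\subsection{The case of a ball}

Let $h=b+(l,\gamma)$, and put $\J'=\J+mll^t$ and $c=mbl$. Then
\[
f=(\J'\gamma,\gamma)+2(c,\gamma)+mb^2,\qquad\alpha=P(\J'\gamma+c),\qquad G=f+P\J'P.
\]
The ball is a Routh sphere exactly when $\J'$ is symmetric about an axis that contains $c$. The operator $A=(1+bB)^{-1}$ is symmetric. In terms of $\Lambda=A-\frac12$, formula \eqref{eq:Theta} becomes
\begin{equation}\label{eq:ThetaBall}
\Theta=(\Phi,Y),\qquad\Phi=\Lambda(\alpha\tr\Gamma-\Gamma\alpha)+\alpha\tr(\Gamma\Lambda)-\Gamma\Lambda\alpha.
\end{equation}

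For $n=3$, the trace $\tr\Lambda$ vanishes exactly where $k_1k_2=1/b^2$. We assume that we are not in case (iii). We may then fix a non-umbilic point $y_0$ at which, if $n=3$, also $\tr\Lambda\neq0$.

We apply Theorem~\ref{T:poles} on the product $M$ of $\SO(n,\C)$ with a small complex neighbourhood of $y_0$. Now $\gamma$ ranges over the complex sphere $\Ss_\C=\{(\gamma,\gamma)=1\}$. If $z$ is a function of $\gamma$, then $dz|_D=(A\operatorname{grad}z,Y)$.

For fixed $\gamma$ and $y=y_0$, the operator $A$ ranges over the $\SO(r,\C)$-conjugacy class of a real, positive definite, non-scalar matrix. This class is an irreducible variety. Since the real traceless symmetric matrices form an irreducible representation of $\SO(r)$, we have:
\begin{itemize}
\item[$(*)$] The values of $A$ span all symmetric matrices, and no product of non-zero linear functionals vanishes on all of them. The span of the values of $\Lambda$ contains all traceless symmetric matrices.
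\end{itemize}

Put $T=f+\J'$, $u=T^{-1}\gamma$ and $\chi=(u,\gamma)$. On the real sphere, $T$ and $\chi$ are positive.

\begin{lemma}\label{L:regular}
The trivector $\gamma\wedge u\wedge(\J'\gamma+c)/\chi$ is a regular function on the affine variety $\Ss_\C\cap\{\det T\neq0\}$.
\end{lemma}

\begin{proof}
Let $\bar u=Pu$ and $\beta=\bar u\wedge\alpha$. One checks that $\Gamma=PT^{-1}P-\bar u\bar u^t/\chi$. So by \eqref{eq:ThetaBall}, up to terms that are regular where $\det T\neq0$,
\[
\Phi=(\Lambda\beta+\beta\Lambda)\bar u/\chi.
\]
The trivector in the statement is $\gamma\wedge\beta/\chi$, and the variety is smooth. It therefore suffices to show that $\beta/\chi$ has no pole along any component of $\{\chi=0\}$.

Suppose that it has a pole of order $N\geq1$ along a component, with local equation $z=0$. At a generic point of the component, $\beta_0=z^N\beta/\chi$ is non-zero and $\bar u=u\neq0$. By Theorem~\ref{T:poles}(i), the vectors $\Phi_0=(\Lambda\beta_0+\beta_0\Lambda)u$ and $A\operatorname{grad}z$ are linearly dependent. The operator $\Lambda\beta_0+\beta_0\Lambda$ is skew, so $(\Phi_0,u)=0$. On the other hand, $(A\operatorname{grad}z,u)\neq0$ for generic $A$, by $(*)$. Hence $\Phi_0=0$ for all values of $\Lambda$.

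If $r=2$, then $\Phi_0=(\tr\Lambda)\beta_0u$ and $\beta_0$ is invertible, which is a contradiction. If $r\geq3$, then by $(*)$ we may substitute $\Lambda=\xi\xi^t$, for any $\xi\in\gamma^\perp$ with $(\xi,\xi)=0$. This gives
\[
(\xi,\beta_0u)\,\xi+(\xi,u)\,\beta_0\xi=0.
\]
So a generic null vector is an eigenvector of $\beta_0$. The null cone is irreducible and spans $\gamma^\perp$, so $\beta_0$ is scalar. Being skew, it is zero, which is again a contradiction.
\end{proof}

\begin{lemma}\label{L:isRouth}
The ball is a Routh sphere.
\end{lemma}

\begin{proof}
This is clear if $\J'$ is scalar. Otherwise there are three cases.

\smallskip
\emph{1. $\J'$ has at least three distinct eigenvalues.} Choose orthonormal eigenvectors with distinct eigenvalues $j_1,j_2,j_3$, and a number $t$ such that $t+\J'$ is invertible. Restrict Lemma~\ref{L:regular} to the span of these vectors, with coordinates $\gamma_1,\gamma_2,\gamma_3$, and to the level $f=t$. We find that the polynomial
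\[
\Delta=\det\big(\gamma,\;(t+\J')^{-1}\gamma,\;\J'\gamma+c\big)\in\C[\gamma_1,\gamma_2,\gamma_3],
\]
in which $c$ is replaced by its projection onto the span, lies in the ideal generated by
\[
\textstyle\sum_i\gamma_i^2-1,\qquad f-t,\qquad\sum_i\gamma_i^2/(t+j_i).
\]
The quadratic parts of these generators are linearly independent diagonal forms, by Vandermonde's determinant. So the ideal is generated by three polynomials $\gamma_i^2-(\text{affine terms})$. Their leading monomials are coprime, so they form a Gr\"obner basis, and the square-free monomials are linearly independent modulo the ideal. But $\Delta$ is a combination of square-free monomials, and the coefficient of $\gamma_1\gamma_2\gamma_3$ is non-zero. This case is therefore impossible.

\smallskip
In the remaining cases $\J'$ has two eigenvalues $j_1\neq j_2$. Write $\gamma=\gamma'+\gamma''$ for the corresponding decomposition, and put $j_0=mb^2+j_1+j_2$.

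\smallskip
\emph{2. Two eigenvalues and $c\neq0$.} Here
\[
\chi=\frac{j_0+2(c,\gamma)}{(f+j_1)(f+j_2)},\qquad
\frac{\gamma\wedge u\wedge(\J'\gamma+c)}\chi=(j_1-j_2)\frac{\gamma'\wedge\gamma''\wedge c}{j_0+2(c,\gamma)}.
\]
Positivity of $\chi$ on the real sphere gives $j_0>2\|c\|$. On the section $j_0+2(c,\gamma)=0$ of $\Ss_\C$ we have
\[
f+j_1=(j_1-j_2)(\gamma',\gamma'),\qquad f+j_2=(j_2-j_1)(\gamma'',\gamma'').
\]
By Lemma~\ref{L:regular}, the homogeneous polynomial $(\gamma',\gamma')(\gamma'',\gamma'')\,\gamma'\wedge\gamma''\wedge c$ vanishes on this section. It therefore vanishes on the cone $j_0^2(\gamma,\gamma)-4(c,\gamma)^2=0$.

The quadratic form defining this cone is positive definite, hence irreducible. It divides neither $(\gamma',\gamma')$ nor $(\gamma'',\gamma'')$, so it divides the components of $\gamma'\wedge\gamma''\wedge c$. These are quadratic forms with non-zero real zeros, so they vanish identically. Thus $c$ has no component in an eigenspace of dimension at least $2$. It follows that $c$ spans a one-dimensional eigenspace, and the ball is a Routh sphere.

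\smallskip
\emph{3. Two eigenvalues and $c=0$.} We must show that one of the eigenvalues is simple. Suppose not, and take $z=f+j_1=j_0+(j_1-j_2)(\gamma',\gamma')$. At $z=0$, both $(\gamma',\gamma')$ and $(\gamma'',\gamma'')=(mb^2+2j_1)/(j_1-j_2)$ are non-zero. So there is an orthogonal decomposition
\[
\gamma^\perp=U_1\oplus U_2\oplus\C\alpha,
\]
where $U_i\neq0$ is the intersection of $\gamma^\perp$ with the $j_i$-eigenspace. The operator $G$ equals $f+j_i$ on $U_i$, and $j_0$ on $\C\alpha$. Hence, at $z=0$, the operator $z\Gamma$ is the orthogonal projection onto $U_1$. For non-zero $Y_i\in U_i$, formula \eqref{eq:ThetaBall} gives
\[
(z\Phi,Y_1)=(\dim U_1-1)(A\alpha,Y_1),\qquad(z\Phi,Y_2)=\dim U_1\,(A\alpha,Y_2).
\]
Since $\operatorname{grad}z=2\alpha$, Theorem~\ref{T:poles}(i) yields $(A\alpha,Y_1)(A\alpha,Y_2)=0$ for all $A$. This contradicts $(*)$.
\end{proof}

We can now use \eqref{eq:ThetaRouth}. Since $\alpha\not\equiv0$, the function $F$ is a non-constant polynomial in $\gamma_n$. Let $x_0$ be a complex root, of multiplicity $j$, and let $z=\gamma_n-x_0$. Then $x_0\neq\pm1$ and $\operatorname{grad}z=\zeta\neq0$. At $z=0$,
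\[
z\Theta=\tfrac j2\big((n-3)A\zeta+(1-b\eta)\zeta,\;Y\big).
\]
Theorem~\ref{T:poles}(i) gives $(1-b\eta)\,\zeta\wedge A\zeta=0$ for all $A$, so $\eta(y_0)=1/b$ by $(*)$. The admissible points $y_0$ are dense in $\Sigma$. Hence $\eta\equiv1/b$, and we are in case (ii).

\subsection{The case of a body that is not a ball}

We now suppose that the body is not a ball, and derive a contradiction. This time the poles come from the factor $H^{-1}$ in $A$.

For $v\in\gamma^\perp\otimes\C$, define
\[
\Pi(v)=(\Gamma v,Kv)\,\alpha-(\alpha,Kv)\,\Gamma v,\qquad\mathcal C(v)=\big((\nabla_{Kv}K)v,v\big).
\]
The cubic form $\mathcal C$ is the covariant derivative of the second fundamental form of the body. For a real positive definite operator $q$ on $\gamma^\perp$, the \defn{cone of $q$} is the set of complex $v$ with $(qv,v)=0$. A real polynomial that vanishes on a non-empty open subset of this cone is divisible by $(qv,v)$. This follows from irreducibility if $r\geq3$, and from complex conjugation if $r=2$.

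The next two lemmas are proved in Appendix~\ref{app}. The second is a version of Hilbert's classical lemma on extrema of principal curvatures.

\begin{lemma}\label{L:alg}
Let $\gamma$ be real, and suppose that $q$ is not a multiple of $K$. If $\Pi(v)\wedge v=0$ on a non-empty open subset of the cone of $q$, then $\alpha=0$ at $\gamma$.
\end{lemma}

\begin{lemma}\label{L:Hilbert}
Let $a_{\max}$ and $a_{\min}$ be the largest and smallest principal curvatures of the body. The body is a ball if $\mathcal C\equiv0$, or if there is a constant $\delta$ such that $a_{\min}+\delta>0$ and $(a_{\max}+\delta)(a_{\min}+\delta)$ is constant.
\end{lemma}

By analyticity and Lemma~\ref{L:Hilbert}, there is an open dense set of $\gamma\in\Ss^r$ at which $\alpha\neq0$, $\mathcal C\neq0$ and $K$ is not scalar. We call these points \defn{generic}.

\subsubsection*{The residue}

Fix real points $\gamma$ and $y$, and orthonormal frames near them. In these frames $R:\gamma^\perp\to T_y\Sigma$ is an element of $\SO(r)$. Let $M$ be the product of $\SO(r,\C)$ with small complex neighbourhoods of $\gamma$ and $y$. The vector fields $e_a$ are holomorphic on $M$. With $z=\det H$, the functions $z\theta_a$ are holomorphic too.

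Call a point of $\{z=0\}$ \defn{simple} if $\ker H$ is a line $\C v$ and $Kv\wedge v\neq0$. At such a point, the adjugate of $H$ is $\varkappa\,vv^t$ with $\varkappa\neq0$. The derivative of $z$ along $\xi\in\mathfrak{so}(r,\C)$ is $\pm2\varkappa(v,\xi Kv)$, so $dz\neq0$. Using \eqref{eq:Theta}, and the fact that rolling preserves parallel transport, we find at a simple point
\begin{equation}\label{eq:res}
z\Theta=\varkappa\,\big(H\Pi(v),X\big),\qquad
dz|_D=\varkappa\,\Big[\big((\nabla_{\dot\gamma}K)v,v\big)+\big((\nabla_{\dot y}\mathcal B)Rv,Rv\big)\Big].
\end{equation}

Suppose that $K$ is not scalar, and that $k_1\neq k_2$ are two principal curvatures at $y$. The operator
\[
q=(K+k_1)(K+k_2)
\]
is positive definite. We construct simple points from vectors $v$ in its cone. Put
\[
v_1=\frac{(K+k_2)v}{k_2-k_1},\qquad v_2=\frac{(K+k_1)v}{k_1-k_2}.
\]
Then $(v_1,v_2)=0$, $v_1+v_2=v$ and $k_1v_1+k_2v_2=-Kv$. So $Hv=0$ whenever $R$ maps $v_1$ and $v_2$ to principal directions of $\Sigma$ with curvatures $k_1$ and $k_2$.

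First take $v\neq0$ in the complex plane spanned by two eigenvectors of $K$ with different eigenvalues. Then $Kv\wedge v\neq0$, and $v_1,v_2$ form an orthogonal basis of this plane, so they are not null. Choose $R\in\SO(r,\C)$ as above, mapping the other eigenvectors of $K$ to the other principal directions of $\Sigma$. Then $H$ is positive definite on the orthogonal complement of the plane, and has positive trace on the plane. So the point is simple. By continuity, the construction gives simple points for all nearby $v$ in the cone, and for all nearby $\gamma$.

\begin{lemma}\label{L:cone}
At a generic $\gamma$, either $q$ is a multiple of $K$, or $(qv,v)$ divides $\mathcal C(v)$.
\end{lemma}

\begin{proof}
Consider one of the simple points just constructed, and evaluate \eqref{eq:res} at $X=v$, so that $\dot\gamma=Kv$ and $\dot y=-Rv$. The first covector vanishes on this vector. Theorem~\ref{T:poles}(i) therefore gives
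\[
\Big[\mathcal C(v)-\big((\nabla_{Rv}\mathcal B)Rv,Rv\big)\Big]\,H\Pi(v)=0.
\]
Let $\iota\in\SO(r,\C)$ equal $-1$ on the span of $v_1,v_2$ and $1$ on its orthogonal complement. It commutes with $B$. Replacing $R$ by $R\iota$ thus leaves $H$ unchanged and reverses $Rv$. Adding the two identities, we get $\mathcal C(v)\,H\Pi(v)=0$.

Hence $\mathcal C(v)\,\Pi(v)\wedge v=0$ on an open subset of the cone. Either $\mathcal C$ vanishes on this subset, or Lemma~\ref{L:alg} shows that $q$ is a multiple of $K$.
\end{proof}

\subsubsection*{Reduction to a cylinder}

\begin{lemma}\label{L:cyl}
An open part of $\Sigma$ is contained in a round cylinder, with principal curvatures $0$ and $k\neq0$. Moreover,
\begin{equation}\label{eq:parallel}
h=(l,\gamma)+w-1/k,\qquad w=\operatorname{sign}(k)\sqrt{(\E\gamma,\gamma)},
\end{equation}
for a vector $l$ and a positive definite, non-scalar matrix $\E$.
\end{lemma}

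\begin{proof}
Fix a generic $\gamma$. Up to scale, a non-zero real cubic has at most one positive definite quadratic factor. So by Lemma~\ref{L:cone}, as $y$ and the pair $k_1,k_2$ vary, $q$ takes at most two values up to scale. Three distinct principal curvatures at one point would give three non-proportional operators $q$. Hence $\Sigma$ has exactly two distinct principal curvatures on a connected open set $\Sigma'$ of non-umbilic points. By continuity,
\[
q=K^2+sK+t,\qquad s=k_1+k_2,\quad t=k_1k_2,
\]
is constant on $\Sigma'$ up to scale.

Suppose that $(s,t)$ takes two different values on $\Sigma'$. The two corresponding operators $q$ are proportional, and they are unequal because $K$ is not scalar. So $K^2+s_0K+t_0=0$ for a point $(s_0,t_0)$ on the line through the two values. Therefore $K$ has exactly two eigenvalues $a_1,a_2$, and $s-s_0=k_1+k_2+a_1+a_2>0$. In particular the line has an equation $t=\delta s+\delta'$, where $\delta$ and $\delta'$ do not depend on $\gamma$. Now
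\[
q=(s-s_0)(K+\delta),\qquad(a_1+\delta)(a_2+\delta)=\delta'+\delta^2.
\]
Thus $K+\delta$ is positive definite and $(a_{\max}+\delta)(a_{\min}+\delta)$ is a positive constant. This holds at generic points, and hence everywhere. It contradicts Lemma~\ref{L:Hilbert}.

So the principal curvatures are constant on $\Sigma'$. By the theorem of Levi-Civita and Segre, a Euclidean hypersurface with constant principal curvatures is part of a hyperplane, a sphere or a round cylinder~\cite[Chapter 3]{CR}. Therefore $\Sigma'$ lies in a round cylinder, and $q=K(K+k)$. This is not a multiple of $K$ at generic points, so $(qv,v)$ divides $\mathcal C(v)$.

Put $\omega=Kv$ and $W'=W+1/k$. Then
\[
(qv,v)=k\,(W'\omega,\omega),\qquad\mathcal C(v)=-\big((\nabla_\omega W')\omega,\omega\big).
\]
The operator $W'$ is definite, with the sign of $k$. So $\rho+\gamma/k$ parametrises a closed hypersurface whose second fundamental form is definite and divides its own covariant derivative. By the Maschke--Pick--Berwald theorem~\cite{NP,NS}, a connected hypersurface of dimension at least $2$ with this property lies in a quadric. Here the quadric is an ellipsoid, which gives \eqref{eq:parallel}. The matrix $\E$ is not scalar because the body is not a ball.
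\end{proof}

\subsubsection*{Exclusion of the cylinder}

We replace $\Sigma$ by $\Sigma'$. Let $E_1,\dots,E_n$ be an orthonormal eigenbasis of $\E$, with eigenvalues $d_i$, ordered so that $d_1\neq d_2$. The operator $W'$ is the Hessian of the homogeneous function $w$. On the great circle in the plane of $E_1$ and $E_2$, with unit tangent $\mathbf t$, we have
\begin{equation}\label{eq:circle}
W'\mathbf t=\frac{d_1d_2}{w^3}\,\mathbf t,\qquad W'E_j=\frac{d_j}w\,E_j\quad(j\geq3).
\end{equation}

\emph{The distribution is bracket generating on a dense set.} When the principal directions of the body and the cylinder are aligned, the eigenvalues of $\wedge^2K-\wedge^2B$ have the form $a_ia_j$ or $a_ia_j-k^2$. In terms of the eigenvalues $w_i'$ of $W'$, the equation $a_ia_j=k^2$ reads $1/w_i'+1/w_j'=k$. By \eqref{eq:circle}, on the circle its left side is a non-constant polynomial in $w$. So there are points where all the eigenvalues are non-zero. The claim follows from Lemma~\ref{L:kin}(i) and analyticity.

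\smallskip
\emph{The residue identity.} We have $\nabla\mathcal B=0$ and $B^2=kB$. At a simple point $Kv=-Bv$, so $W'\omega=(k-B)v/k$. Hence
\[
BW'\omega=0,\qquad KW'\omega=HW'\omega,\qquad(W'\omega,\omega)=0.
\]
Differentiating the quadratic form $w^2$ three times gives
\[
w\,\big((\nabla_{\dot\gamma}W')\omega,\omega\big)=-dw(\dot\gamma)\,(W'\omega,\omega)-2\,dw(\omega)\,(W'\omega,\dot\gamma).
\]
So \eqref{eq:res} becomes
\[
dz|_D=2\varkappa\,\frac{dw(\omega)}w\,(HW'\omega,X).
\]
This does not vanish identically near any of the simple points constructed above, because $w$ is not constant and $W'\omega\wedge v\neq0$. By Theorem~\ref{T:poles}(ii), near each such point there is a constant $\lambda$ with
\begin{equation}\label{eq:lambda}
\Pi(v)-2\lambda\,\frac{dw(\omega)}w\,W'\omega\ \in\ \C v.
\end{equation}

\emph{The mass distribution is aligned with the ellipsoid.} The points $\pm E_i$ are critical for $w$. Since $\E$ is not scalar and $n\geq3$, the operator $K$ is non-scalar at $\pm E_i$ for all $i$ with at most one exception. At these points, \eqref{eq:lambda} and Lemma~\ref{L:alg} give
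\[
0=\alpha(\pm E_i)=\pm P\J E_i+m\,h(\pm E_i)\,Pl.
\]
The width $h(E_i)+h(-E_i)$ is positive, so $Pl=0$ and $P\J E_i=0$. As this holds for at least $n-1\geq2$ indices, we conclude that $l=0$ and $\J=\operatorname{diag}(J_1,\dots,J_n)$.

\smallskip
\emph{The contradiction.} On the great circle, $\alpha$ and $\operatorname{grad}w$ are now parallel to $\mathbf t$, and $GE_3=(f+J_3)E_3$. Choose a short arc on which $dw\neq0$, and on which $K$ has different eigenvalues on $\mathbf t$ and $E_3$. This is possible by \eqref{eq:circle}. Along the arc, take a continuous family of simple points with $v$ in the complex span of $\mathbf t$ and $E_3$. Both components of $\omega$ are then non-zero, and $(v,\omega)\neq0$.

The vector in \eqref{eq:lambda} is orthogonal to $\omega$, so it is zero. Its $E_3$-component gives
\[
-\frac{df}{2(f+J_3)}\Big(\frac{d_3}w-\frac1k\Big)=2\lambda\,\frac{d_3}{w}\,\frac{dw}{w}
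\]
along the arc. Equivalently,
\begin{equation}\label{eq:final}
\frac1{f+J_3}\,\frac{df}{dw}=-\frac{4\lambda k d_3}{w\,(kd_3-w)}.
\end{equation}
On the circle, $(\J\gamma,\gamma)$ is an affine function of $w^2$. So $f=(\J\gamma,\gamma)+m(w-1/k)^2$ is a polynomial in $w$, and it is not constant because its linear coefficient is $-2m/k$. Thus \eqref{eq:final} is an identity between rational functions of $w$. As $w\to\infty$, its left side behaves like $(\deg f)/w$, while its right side is $O(w^{-2})$.

This contradiction shows that a body with $\alpha\not\equiv0$ must be a ball. The proof of Theorem~\ref{T:main} is complete. \qed

\begin{remark}
If $\Sigma$ is a closed convex hypersurface other than a sphere, only case (i) can occur. Indeed, cases (ii) and (iii) both imply $\eta\equiv1/b$. For rolling inside $\Sigma$ we have $\eta\leq0$. For rolling outside, the parallel hypersurface would be closed, convex and of constant mean curvature, and hence a sphere.
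\end{remark}

\begin{remark}
For a fixed potential $U\neq0$, the proof excludes, outside cases (i)--(iii), every invariant measure $e^\sigma\mu_0$ with $\sigma\in C^\infty(Q)$. It does not address densities that depend on the velocities. We also make no claim about Hamiltonisation when $\Sigma$ is not a hyperplane or a sphere.
\end{remark}

\appendix
\section{Proofs of Lemmas~\ref{L:kin}, \ref{L:alg} and \ref{L:Hilbert}}\label{app}

\subsection{Proof of Lemma~\ref{L:kin}}

(i) Regard $\varpi=R^{-1}dy+d\rho$ and $\Omega=R^{-1}dR$ as $1$-forms on $Q$. Then $d\varpi=-\Omega\wedge R^{-1}dy$. For sections $e,e'$ of $D$, \eqref{eq:kin} gives
\[
d\varpi(e,e')=(\gamma\wedge Y)X'-(\gamma\wedge Y')X=\big((HX,X')-(HX',X)\big)\gamma=0.
\]
So $[e,e']\in\ker\varpi$, and its spin component is $P\,\Omega([e,e'])\,P$. By the Maurer--Cartan equation,
\[
\Omega([e,e'])=e[\gamma\wedge Y']-e'[\gamma\wedge Y]+[\gamma\wedge Y,\gamma\wedge Y'].
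\]
The last term is $-Y\wedge Y'$. The spin component is therefore
\[
\dot\gamma\wedge Y'+Y\wedge\dot\gamma'-Y\wedge Y'=\dot\gamma\wedge\dot\gamma'-(Y-\dot\gamma)\wedge(Y'-\dot\gamma'),
\]
which gives both stated expressions.

If $\wedge^2K-\wedge^2B$ is invertible, then $D+[D,D]=\ker\varpi$. For a spin $\Xi$ and $e\in D$ we have $d\varpi(\Xi,e)=\Xi X$, and these vectors span $\gamma^\perp$. So one more bracket gives all of $TQ$.

\smallskip
(ii) For a skew matrix $\xi$ we have $(\xi,\gamma\wedge Y')_\kappa=(\gamma,\xi Y')$. Hence the kinetic energy product of the spin $\Xi$ with the vector of $D$ with coordinate $Y'$ is
\[
\big(\gamma,(\M\Xi+\Xi\M)Y'\big)=(\alpha,\Xi Y')=-(\Xi\alpha,Y').
\]
This equals $(GY,Y')$ for all $Y'$ exactly when $Y=-\Gamma\Xi\alpha$.

\smallskip
(iii) The field $e_a$ is the sum of $\tau_a$ and two fields tangent to the factor $\SO(n)$, with angular velocities $\gamma\wedge BX_a$ and $\gamma\wedge KX_a$. For fixed $y$, the first of these is right invariant, so it preserves $dR$. The same is true of the fields $V_c$ with angular velocity $\gamma\wedge X_c$.

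The second field is $\sum_c(KX_a,X_c)V_c$. Along $V_c$ we have $\dot\gamma=X_c$, and the frame $X_1,\dots,X_r$ is parallel. Using $\nabla K=-K(\nabla W)K$ and the symmetry of $\nabla W$, we find that its divergence is
\[
\sum_c\big((\nabla_{X_c}K)X_a,X_c\big)=-\tr\big(K\,\nabla_{KX_a}W\big)=-e_a[\ln\det W].
\]
This is cancelled by the factor $\det W$ in $\mathrm{vol}$. \qed

\subsection{Proof of Lemma~\ref{L:alg}}

Since $q$ is not a multiple of $K$, the form $(Kv,v)$ is non-zero on a dense subset of the cone of $q$. We have $(\Pi(v),Kv)=0$ identically. So $\Pi(v)\wedge v=0$ implies $\Pi(v)=0$ on an open subset of the cone. As $\Pi$ is real and quadratic, it follows that $\Pi(v)=(qv,v)\,u_0$ for a constant vector $u_0$. Then $(u_0,Kv)=0$ for all $v$, so $\Pi\equiv0$.

If $\alpha\neq0$, we can choose $v$ with $(\alpha,Kv)\neq0$ and $\Gamma v\wedge\alpha\neq0$. For this $v$ we have $\Pi(v)\neq0$, a contradiction. \qed

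\subsection{Proof of Lemma~\ref{L:Hilbert}}

Let $\mathrm{II}$ be the second fundamental form of the boundary of the body, and $\nabla$ its Levi-Civita connection. At any point, let $u_1,u_2$ be orthonormal principal directions for $a_{\max}$ and $a_{\min}$. The equations of Gauss and Codazzi, together with the Ricci identity, give
\[
\nabla^2_{u_2u_2}\mathrm{II}(u_1,u_1)-\nabla^2_{u_1u_1}\mathrm{II}(u_2,u_2)=a_{\max}\,a_{\min}\,(a_{\max}-a_{\min}).
\]
If $\mathcal C\equiv0$, then $\nabla\mathrm{II}=0$ and every point is umbilic.

Under the other hypothesis, take a point where $a_{\max}$ attains its maximum. There $a_{\min}$ attains its minimum. Extend $u_1$ and $u_2$ by parallel transport along geodesics from this point. Then $\mathrm{II}(u_1,u_1)$ has a maximum at the point and $\mathrm{II}(u_2,u_2)$ has a minimum, so the left side above is non-positive. Hence $\max a_{\max}=\min a_{\min}$, and again every point is umbilic. \qed

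\end{document}
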